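\documentclass[12pt]{article}
\usepackage{amsmath}
\begin{document}

\begin{center}
{\Large\bf Polyakov-loop Screening Mass of the Quark-gluon Plasma\\
beyond Next-to-leading Order}\\[2ex]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The screening mass for the exchange of two electric gluons between
Polyakov loops at high temperature, previously known to order $g^2T$,
is calculated through order $g^{5/2}T$, together with all the logarithms
at order $g^3T$. None of these terms depends on the nonperturbative
screening of chromomagnetic fields. The screening mass for three electric
gluons is obtained to order $g^2T$, with upper and lower bounds on the
constant term.
\end{abstract}

The interaction between two static test charges in a quark-gluon plasma
is measured by the correlator of two Polyakov loops. At temperatures $T$
high enough that the coupling constant $g$ is small, this correlator can
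be calculated in electrostatic QCD (EQCD) \cite{eqcd}. This is a
three-dimensional $SU(N_c)$ gauge theory with coupling $g_E^2\approx g^2T$,
in which the electric gluon is an adjoint scalar with mass parameter
$m\approx(N_c/3+N_f/6)^{1/2}gT$. We will use the combinations
\begin{equation}
\kappa=\frac{N_cg_E^2}{2\pi},\qquad \rho=\frac{\kappa}{m},
\end{equation}
which are of order $g^2T$ and $g$. When the loops are a large distance $R$
apart, the exchange of two electric gluons produces a term proportional
to $e^{-MR}/R$, with $M=2m$ at leading order. Magnetic glueballs are
lighter, but they couple to the loops much more weakly \cite{bn2}.
Strictly speaking, $M$ is therefore the real part of the position of a
narrow resonance. How far can $M$ be calculated before the
nonperturbative dynamics of the magnetic gluons is needed?

Nadkarni found a term $R\log R$ in the first correction to the correlator,
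which has no interpretation as a shift in $M$ \cite{nad}. Braaten and Nieto
removed it by introducing a magnetic mass $m_{\rm mag}$ \cite{bn}.
They obtained $M=2m+\kappa[\log(2m/m_{\rm mag})-\frac12]$, which is twice
the pole mass of Rebhan \cite{reb}, and concluded that the term of order
$g^2T$ is nonperturbative. That is indeed true of the Debye mass defined
by Arnold and Yaffe \cite{ay}, which belongs to a single electric gluon.
Two electric gluons, however, form a bound state that is much smaller than
the magnetic length $1/g^2T$ \cite{hsz}. Laine and Veps\"al\"ainen showed
that its mass is perturbative at order $g^2T$ and calculated it \cite{lv}.
Although the parameter $m$ has since been studied at three loops
\cite{gms}, theirs is to our knowledge the highest order to which $M$ is
known. They left the corresponding problem for three electric gluons open.

In this Letter, we carry the expansion of $M$ two orders further. We find
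a term of order $g^{5/2}T$, and we determine every term of order $g^3T$
that is enhanced by a logarithm of $g$. The result is given in
(\ref{main}). The constant at order $g^3T$ is not calculated. Our method
is potential nonrelativistic QCD \cite{pnrqcd}, which Pineda and
Stahlhofen applied to static sources in $2+1$ dimensions \cite{ps}. What
must be added to their work is the motion of the sources, which changes
the radiative logarithms and brings in new ones from the scale $m$.
We also solve the three-gluon problem at order $g^2T$.

We first recall the result of Ref.~\cite{lv}. The direction of ${\bf R}$
is treated as Euclidean time $t$, and there are $d=2-2\epsilon$ transverse
dimensions. With $\mu$ the $\overline{\rm MS}$ scale and $\gamma$ Euler's
constant, let
\begin{equation}
\ell_m=\log\frac{\mu}{2m}+\frac12,\qquad
\ell_r=\log\frac{\mu r}{2}+\gamma,\qquad
\ell_t=\log(\mu t)+\gamma-2 .
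\end{equation}
The one-loop shift in the mass of an electric gluon and the Coulomb
potential of a color-singlet pair are
\begin{equation}
\delta_1\simeq-\frac{\kappa}{4\epsilon}e^{2\epsilon\ell_m},\qquad
V(r)=-N_cg_E^2\,G(r)\simeq\frac{\kappa}{2\epsilon}e^{2\epsilon\ell_r},
\label{lo}
\end{equation}
where $-\nabla^2G=\delta^d({\bf r})$. The symbol $\simeq$ indicates that
numerical factors $1+O(\epsilon^2)$ have been omitted. They will not
affect any logarithm. With $K={\bf p}^2/m$, the Hamiltonian for the
relative motion has a finite limit:
\begin{equation}
H_0=2m+2\delta_1+K+V\;\longrightarrow\;
2m+K+\kappa\left[\log(mr)+\gamma-\tfrac12\right].
\label{H0}
\end{equation}
Setting ${\bf r}=r_0{\bf x}$ with $r_0=(m\kappa)^{-1/2}$ reduces it to
$h=-\nabla_x^2+\log x$, whose lowest eigenvalue is $e_0=0.526509$
\cite{lv}. Thus
\begin{equation}
M_{\rm NLO}=2m+\kappa\left[\tfrac12\log(1/\rho)+e_0+\gamma-\tfrac12\right].
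\label{nlo}
\end{equation}
We write $\psi$ for the ground state and $\langle\cdots\rangle$ for
expectation values in it.

The Hamiltonian (\ref{H0}) can be tested against Nadkarni's diagrams.
To first order in $\kappa$, it multiplies the correlator by one minus the
time integral of the potential, averaged over free paths that begin and
end at ${\bf r}=0$. At time $t$ these paths have a Gaussian distribution
with $\overline{r^2}=4t(R-t)/mR$, so that
$\overline{\log r}=\frac12(\log\overline{r^2}-\gamma)$. The factor is
therefore $1-\frac12\kappa R\,[\log(4mR)+\gamma-3]$. This is exactly
the large-$R$ result of Ref.~\cite{nad}, as quoted in Ref.~\cite{bn},
including the constant.

We also need two results for static sources. The first is the energy of
a singlet pair at short distance \cite{sch,ps}:
\begin{equation}
E(r)=V(r)+\frac{7\pi}{16}\kappa^2r
-\frac{\kappa^3r^2}{16}\left[\frac{z_r^3}{3}+\frac{z_r^2}{2}+c\,z_r+O(1)\right],
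\qquad c=\frac{13\pi^2}{192}-\frac{11}{2},
\label{static}
\end{equation}
where $z_re^{z_r}=4e^{-\gamma}/\kappa r$. This is the
$\overline{\rm MS}$ form of Eq.~(53) of Ref.~\cite{ps} without fermions,
as follows from Eqs.~(45), (51), (52) and (54) there. Through two loops
the energy is proportional to the Casimir of the sources, which we have
set equal to $N_c$. The $r^2$ term is the sum of an infrared-divergent
two-loop potential $V_2(r)$ and a radiative correction. In the latter,
the pair emits a gluon and passes into the adjoint representation, where
its potential energy is higher by $\Delta V=-V/2$.

The second result is the correlator that governs this emission.
Let $E^i$ be the electric field of the $(2+1)$-dimensional gauge theory,
let $\phi$ be a straight adjoint Wilson line, and define $D(t)$ by
\[
\frac{N_cg_E^2}{N_c^2-1}\,
\langle0|E^{ia}(t)\phi^{ab}(t,0)E^{jb}(0)|0\rangle=\delta^{ij}D(t).
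\]
Its first two terms are known for any $d$ \cite{ej}. According to
Eqs.~(13)--(18) of Ref.~\cite{ps}, they are
\begin{align}
D(t)&=N_cg_E^2\,\frac{(d-1)\Gamma(\frac{d+1}{2})}{2\pi^{(d+1)/2}\,t^{d+1}}
-(N_cg_E^2)^2\,\frac{\Gamma(\frac{d-1}{2})^2}{16\pi^{d+1}\,t^{2d-2}}
\left[\frac{1}{2\epsilon}-3+O(\epsilon)\right]+\cdots
\nonumber\\
&\simeq\frac{\kappa}{2t^3}e^{2\epsilon\ell_t}
\left[1-\frac{\kappa t}{4\epsilon}(1+2\epsilon)e^{2\epsilon\ell_t}
+\cdots\right].
\label{D}
\end{align}
Since the theory is superrenormalizable, the only ultraviolet divergence
in $D(t)$ is the one-loop self-energy of the Wilson line. It exponentiates,
and it cancels the pole in $\Delta V$. Dimensional analysis then gives,
at $d=2$,
\begin{equation}
D(t)e^{-\Delta V t}=\frac{\kappa}{2t^3}
\exp\left[-\frac{\kappa t}{2}\left(\log\frac{2t}{r}-1\right)\right]F(\kappa t),
\qquad F(y)=1+by^2+O(y^3\log y).
\label{F}
\end{equation}
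There is no term linear in $y$ because of (\ref{D}). The first
infrared-sensitive term in the operator product expansion is the gluon
condensate, which is of order $\kappa^3$, so $b$ is a perturbative
number. It will be fixed by (\ref{static}).

We now turn to the corrections to (\ref{nlo}). In the bound state,
$\kappa r$ and $p/m$ are both of order $\rho^{1/2}$. Each loop at the
scale $1/r$ and each power of $p/m$ therefore costs a factor
$\rho^{1/2}$, while each loop at the scale $m$ costs a factor $\rho$.
Through order $\kappa\rho$, the correction to the Hamiltonian is
\begin{align}
\delta H={}&\frac{7\pi}{16}\kappa^2r+V_2(r)
\nonumber\\
&-\frac{K^2}{4m}+\frac{\{K,V\}}{2m}
+\frac{\pi\kappa}{2m^2}\delta^d({\bf r})-\frac{V^2}{4m}
\nonumber\\
&-\frac{\delta_1}{m}K+\frac{\delta\kappa}{\kappa}V+2\delta_2 .
\label{dH}
\end{align}
The first line is the static potential at one and two loops. The second
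line begins with the relativistic correction to the kinetic energy. Its
next two terms come from the on-shell amplitude for one-gluon exchange
between scalars, $-N_cg_E^2[1+({\bf p}+{\bf p}')^2/4m^2]/{\bf q}^2$, with
$({\bf p}+{\bf p}')^2=2{\bf p}^2+2{\bf p}'^2-{\bf q}^2$. Its last term is
the one-loop $1/m$ potential in the same on-shell scheme \cite{bss}.
That potential is independent of spin. For sources with Casimir $C$, its
Fourier transform is
\begin{equation}
\frac{C\,[(d-2)C-(d-1)N_c]}{4m}\,g_E^4\,G(r)^2,
\end{equation}
which equals $-V^2/4m$ for $C=N_c$.

The third line of (\ref{dH}) comes from the scale $m$. Its first term is
required by the equality of the kinetic mass and the rest mass. The
second is the vacuum polarization by electric gluons, for which
$\delta\kappa=-\frac1{24}\kappa\rho\,e^{2\epsilon\ell_m}[1+O(\epsilon)]$
\cite{gm}. In the third, $\delta_2$ is the two-loop shift in the mass. It
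has the form of $\kappa\rho\,e^{4\epsilon\ell_m}$ times a Laurent series
in $\epsilon$. Its poles are all infrared, because the mass counterterm
of EQCD contains no term in $g_E^4$ \cite{eqcd}.

The scalar self-couplings and the higher-dimension operators of EQCD do
not affect $M$ before order $g^4T$. Annihilation into magnetic gluons,
which gives the state its width, is of order
$\kappa^2|\psi(0)|^2/m^3\sim\kappa\rho^2$ and can also be neglected.
The one remaining effect is dipole radiation, which shifts the mass by
\cite{pnrqcd}
\begin{equation}
\delta M_{\rm rad}=-\int_0^\infty dt\,D(t)
\left\langle r^ie^{-(X+\Delta V)t}r^i\right\rangle,
\qquad X=H_0-\langle H_0\rangle .
\label{rad}
\end{equation}
This is of order $\kappa^3r_0^2=\kappa\rho$. Higher multipoles are
suppressed by further powers of $\kappa r$.

The only term of order $\kappa\rho^{1/2}$ is thus the expectation value
of the linear potential. Its second-order effect is of order
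$\kappa\rho$ and has no logarithm, since it involves only the operator
$h$. To isolate the logarithms at order $\kappa\rho$, we choose
$\mu=1/r_0$ and split the integral (\ref{rad}) at $\tau=r_0e^\gamma/2$
into $\delta M_>+\delta M_<$. Terms with negative powers of $\tau$ cancel
between the two parts, and we drop them from both.

Consider first the part $t>\tau$, in which we may set $d=2$. Define $z$ by
\begin{equation}
ze^z=4e^{-\gamma}\rho^{-1/2},
\label{z}
\end{equation}
so that $z\sim\frac12\log(1/\rho)$ at weak coupling. In the variable
$u=\kappa zt/2$, the lower limit is $e^{-z}$. Using (\ref{F}), we have
\begin{equation}
\delta M_>=-\frac{\kappa\rho z^2}{8}\int_{e^{-z}}^\infty\frac{du}{u^3}\,
e^{-u}F(2u/z)\left\langle x^ie^{-u(w+s)/z}x^i\right\rangle,
\label{Mgt}
\end{equation}
where $w=\log u+\gamma-1$ and $s$ is the operator $2(h-e_0)-\log x$.
We expand the integrand in powers of $1/z$. At third order the integral
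converges at $u=0$, and the contribution to $\delta M_>/\kappa\rho$
vanishes for large $z$. Through second order we need the following
integrals, in which $Z=z+1-\gamma$:
\begin{align}
\int\frac{du}{u^3}e^{-u}&=\frac Z2+\frac14, &
\int\frac{du}{u^2}e^{-u}w&=\frac{Z^2}{2}-\frac12-\frac{\pi^2}{12},
\nonumber\\
\int\frac{du}{u^2}e^{-u}&=-Z, &
\int\frac{du}{u}e^{-u}w^n&=\frac{(-1)^nZ^{n+1}}{n+1}+O(1).
\end{align}
They follow from the Laurent expansions of the gamma function at
$-2$, $-1$ and $0$. We find
$\delta M_>=-\frac1{16}\kappa\rho\,\langle x^iPx^i\rangle$, where,
up to terms that remain bounded as $z\to\infty$,
\begin{align}
P&=z^2\left(Z+\tfrac12\right)-z\left(Z^2-1-\tfrac{\pi^2}{6}-2sZ\right)
+\tfrac13Z^3-sZ^2+(s^2+8b)Z
\nonumber\\
&=\tfrac13z^3+\left(\tfrac12+s\right)z^2
+\left(1+\tfrac{\pi^2}{6}+8b+s^2\right)z .
\label{P}
\end{align}
Static sources at separation $r_0$ correspond to $s=0$. In that case
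(\ref{P}) reproduces the cubic and quadratic terms of (\ref{static}),
and the linear term shows that $1+\pi^2/6+8b=c$.

The terms in $s$ describe the motion of the gluons. Their matrix elements
follow from $s\,x^i\psi=-4\partial_i\psi-x^i\psi\log x$ and the virial
theorem $\langle-\nabla_x^2\rangle=\frac12$, which also implies
$\langle\log x\rangle=e_0-\frac12$:
\begin{equation}
\langle x^isx^i\rangle=4-\langle x^2\log x\rangle,\qquad
\langle x^is^2x^i\rangle=8-8e_0+\langle x^2\log^2x\rangle .
\label{s}
\end{equation}
The logarithmic moments can be eliminated. Multiply the radial equation
$(x\psi')'=x(\log x-e_0)\psi$ once by $x^k\psi$ and once by
$x^{k+1}\psi'$, integrate by parts, and eliminate
$\int dx\,x^{k+1}\psi'^2$ between the two results. For $k>0$ this gives
the hypervirial identity
\begin{equation}
4(k+1)\langle x^k(\log x-e_0)\rangle+2\langle x^k\rangle
=k^3\langle x^{k-2}\rangle .
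\end{equation}
Its value and its derivative at $k=2$ yield
\begin{align}
\langle x^2\log x\rangle&=\left(e_0-\tfrac16\right)\langle x^2\rangle+\tfrac23,
\nonumber\\
\langle x^2\log^2x\rangle&=\left(e_0^2-\tfrac13e_0+\tfrac1{12}\right)
\langle x^2\rangle+\tfrac43e_0+\tfrac13 .
\label{mom}
\end{align}

Consider next the part $t<\tau$. Here we remain in $d$ dimensions and
expand the integrand of (\ref{rad}) in $t$. Only the terms that behave
like $1/t$ are needed. Those that do not contain $X$ are the same as for
static sources. Their poles cancel those of $V_2$ \cite{ps}, leaving
$\kappa^3r^2$ times a polynomial in $\log(r/\tau)$, whose expectation
value has no large logarithm. For the other terms we use
$Xr^i\psi=-(2/m)\partial_i\psi$ and $\Delta V\propto r^{2-d}$, which give
\begin{equation}
\langle r^iXr^i\rangle=\frac dm,\qquad
\langle r^iX^2r^i\rangle=\frac{4\langle K\rangle}{m},\qquad
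\langle r^i\{X,\Delta V\}r^i\rangle=\frac{4\langle\Delta V\rangle}{m}.
\end{equation}
The virial theorem in $d$ dimensions reads
$\langle K\rangle=\epsilon\langle V\rangle$. The terms of $\delta M_<$
that contain $X$ are then
\begin{align}
&-\frac{\kappa}{2m}\int_0^\tau\frac{dt}{t}\,e^{2\epsilon\ell_t}
\left[2\langle K\rangle+2\langle\Delta V\rangle
+\frac{\kappa d}{4\epsilon}(1+2\epsilon)e^{2\epsilon\ell_t}\right]
\nonumber\\
&\qquad\simeq\kappa\rho\left\langle
\frac{1-2\epsilon}{8\epsilon^2}e^{2\epsilon(\ell_\tau+\ell_r)}
-\frac{1+\epsilon}{16\epsilon^2}e^{4\epsilon\ell_\tau}\right\rangle .
\label{Mlt}
\end{align}
In the second line of (\ref{dH}), the $K^2$ term and the contact term are
finite and free of large logarithms. Apart from finite terms of the same
kind, the other two give
$\kappa\rho\,\langle1/4\epsilon-e^{4\epsilon\ell_r}/16\epsilon^2\rangle$.
When this is added to (\ref{Mlt}), the double poles cancel, and so do the
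terms $\ell_r/\epsilon$ and $\ell_\tau/\epsilon$. The sum is
$\kappa\rho\,[-1/16\epsilon+O(1)]$. Including the third line of
(\ref{dH}), all the terms of order $\kappa\rho$ other than $\delta M_>$
add up to
\begin{equation}
\kappa\rho\left[-\frac{1}{16\epsilon}
+\left(\frac18-\frac1{48}\right)\frac{e^{2\epsilon\ell_m}}{\epsilon}
+O(1)\right]+2\delta_2 .
\label{poles}
\end{equation}
The mass $M$ is therefore finite only if
\begin{equation}
\delta_2=\kappa\rho\,e^{4\epsilon\ell_m}
\left[-\frac{1}{48\epsilon}+O(1)\right].
\label{d2}
\end{equation}

We can verify (\ref{d2}) without reference to the bound state. The infrared
pole of $\delta_2$ must be opposite to the ultraviolet pole in the energy
of a single heavy source in the theory below the scale $m$. The Coulomb
self-energy contributes $\delta\kappa/4\epsilon=-\kappa\rho/96\epsilon$ to
that pole. The $1/m$ correction to the energy is
$(2m)^{-1}\int dt\,t\,{\cal G}(t)$, where ${\cal G}(t)$ is the correlator
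of two insertions of $g_EE^i$ on an infinite Wilson line, divided by the
line itself \cite{bpsv}.

At order $g_E^4$ in Feynman gauge, ${\cal G}$ differs from $d\,D$ only in
the diagrams with exactly one gluon attached to the line. Those with two
attachments agree, because the integral of a propagator along the whole
line has no scale. With one attachment at time $t'$, the color factors
replace $\int_0^tdt'$ by $\int_0^tdt'-\frac12\int_{-\infty}^\infty dt'$.
The extra term is the linear response of the gluon to the static
potential $\Phi=\frac12N_cg_E^2G$. In this background its kinetic operator
is $-{\cal D}^2\delta_{\mu\nu}-2[{\cal D}_\mu,{\cal D}_\nu]$, with
${\cal D}_t=\partial_t+\Phi$. Let $Y$ be the Green function of
$-\nabla^2+\omega^2$, for which
$Y(0)=\Gamma(1-d/2)|\omega|^{d-2}/(4\pi)^{d/2}$. To first order in $\Phi$,
the correlator of electric fields at frequency $\omega$ is proportional to
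\begin{align}
&(d-1)\omega^2Y(0)+2i\omega\int d^dr
\left[d\,\omega^2Y^2\Phi+(\nabla Y)^2\Phi+\nabla(Y^2)\cdot\nabla\Phi\right]
\nonumber\\
&\qquad=(d-1)\omega^2Y(0)+\frac{i\omega}{2}N_cg_E^2\,Y(0)^2
\left[1-\frac{(d-1)(d-2)}{d-3}\right].
\end{align}
We have integrated by parts and used the standard vacuum integral
$\int d^dr\,Y^2G=-(d-2)Y(0)^2/[2(d-3)\omega^2]$. The Fourier transform of
$|\omega|^{-2a}$ is $\Gamma(1-2a)\sin(\pi a)\,t^{2a-1}/\pi$. As a function
of $t$, the second term is therefore the first times
$(\kappa t/4\epsilon)(1+3\epsilon)e^{2\epsilon\ell_t}$. Adding this to the
bracket in (\ref{D}) gives
\begin{equation}
{\cal G}(t)=\frac{\kappa}{t^3}+\frac{\kappa^2}{4t^2}+\cdots .
\end{equation}
In $d$ dimensions the second term carries a factor $t^{4\epsilon}$, so it
produces the pole $\kappa\rho/32\epsilon$ in the energy. The total
ultraviolet pole is
$(\frac1{32}-\frac1{96})\kappa\rho/\epsilon=\kappa\rho/48\epsilon$,
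which confirms (\ref{d2}).

With (\ref{d2}), the sum (\ref{poles}) becomes
$\kappa\rho\,[\ell_m/24+O(1)]$, where $\ell_m=-\frac12\log(1/\rho)+O(1)$.
Combining it with (\ref{nlo}), the linear potential, and (\ref{P}),
(\ref{s}) and (\ref{mom}), we arrive at our main result:
\begin{align}
M=2m+\kappa\bigg[&\frac12\log\frac1\rho+e_0+\gamma-\frac12
+\frac{7\pi}{16}\langle x\rangle\,\rho^{1/2}
\nonumber\\
&-\frac{\rho}{48}\left(a_3z^3+a_2z^2+a_1z+\log\frac1\rho\right)
+O(\rho)\bigg].
\label{main}
\end{align}
Here $z$ is defined by (\ref{z}), and
\begin{align}
a_3&=\langle x^2\rangle,\qquad
a_2=10+(2-3e_0)\langle x^2\rangle,
\nonumber\\
a_1&=25-20e_0+\left(3e_0^2-e_0+\frac{13\pi^2}{64}-\frac{65}{4}\right)
\langle x^2\rangle .
\label{a}
\end{align}
The remainder $O(\rho)$ contains neither $\log\rho$ nor
$\log\log(1/\rho)$. The two-loop correction to $m$ \cite{eqcd} is also of
order $g^3T$, but it has no large logarithm when $g$ is renormalized at a
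scale of order $T$. The dependence on $N_c$ and $N_f$ enters only through
$m$ and $\kappa$.

The coefficients involve just two moments of the ground state of $h$. To
estimate them, we use the trial function
$\psi^2\propto\exp[-(x/x_0)^{2/\nu}]$. In $n$ dimensions it gives
\begin{equation}
\langle x^k\rangle=x_0^k\,\frac{\Gamma((n+k)\nu/2)}{\Gamma(n\nu/2)},
\qquad
\langle-\nabla_x^2\rangle=\frac{\Gamma(2+(n-2)\nu/2)}{\nu^2x_0^2\,\Gamma(n\nu/2)},
\label{trial}
\end{equation}
and the best $x_0$ makes the kinetic energy equal to $\frac12$. For $n=2$
and $\nu=7/5$, the energy is $0.52694$, which is within $0.1\%$ of $e_0$.
The resulting variational estimates are $\langle x\rangle\approx1.26$ and
$\langle x^2\rangle\approx2.17$. The coefficient of $\rho^{1/2}$ is then
about $1.74$, and $(a_3,a_2,a_1)\approx(2.2,\,10.9,\,-16)$. For $N_c=3$,
the first new term is approximately $0.57\,(1+N_f/6)^{-1/4}g^{5/2}T$.

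Magnetic confinement affects none of the terms displayed in (\ref{main}).
It first enters through the gluon condensate in the $y^3$ term of $F$,
just as it does in the static energy \cite{ps}. By (\ref{Mgt}), its
contribution is of order $\kappa\rho/z$, up to a factor of $\log z$. Even
the constant at order $g^3T$ is therefore perturbative. To obtain it one
would need the finite part of $\delta_2$ and the constant in
(\ref{static}), which requires a three-loop calculation \cite{ps}.
The expansion does converge slowly. The term in $\rho^{1/2}$ exceeds the
next-to-leading order correction once $\rho$ is larger than about $0.4$.
It is also positive, whereas lattice results at low temperatures, where
$\rho$ is of order 1, lie below (\ref{nlo}) \cite{lv,hlp}. Thus
(\ref{main}) should not be used quantitatively at such temperatures.

The same power counting settles the problem left open in Ref.~\cite{lv}.
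For $N_c\ge3$, the imaginary part of the Polyakov loop couples to a
color-singlet state of three electric gluons. The problem is to find the
constants in its mass,
\begin{equation}
M'=3m+\frac{N_cg_E^2}{4\pi}\left(c_4\log\frac{m}{g_E^2}+c_5\right)+\cdots.
\end{equation}
This state also has a size of order $r_0$. A three-body force requires at
least one more power of $g_E^2$ than one-gluon exchange, so it is
suppressed by at least $\kappa r_0=\rho^{1/2}$. Dipole radiation is
suppressed by $\rho$, up to logarithms. At order $\kappa$ there are
therefore only Coulomb forces between pairs, as for baryonic screening
masses \cite{hsz,gl}. Each pair is in the adjoint representation and has
the potential $V/2$. The poles cancel against $3\delta_1$, leaving
\begin{equation}
H'=3m+\sum_i\frac{{\bf p}_i^2}{2m}
+\frac\kappa2\sum_{i<j}\left[\log(mr_{ij})+\gamma-\tfrac12\right].
\end{equation}
Rescaling all lengths by $r_0$ shows that
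\begin{equation}
M'=3m+\frac{3\kappa}{2}\left[\tfrac12\log(1/\rho)+e'+\gamma-\tfrac12
+O(\rho^{1/2})\right],
\end{equation}
where $e'$ is a pure number.

A lower bound on $e'$ follows from the method of Hall and Post \cite{hp}.
In the rest frame the kinetic energy is $\sum_{i<j}2{\bf p}_{ij}^2/3m$,
where ${\bf p}_{ij}=({\bf p}_i-{\bf p}_j)/2$ is conjugate to
${\bf r}_{ij}$. Bounding each pair by its ground-state energy gives
$e'\ge e_0+\frac12\log\frac43$. For an upper bound, combine
${\bf r}_1-{\bf r}_2$ and $(2{\bf r}_3-{\bf r}_1-{\bf r}_2)/\sqrt3$ into a
four-dimensional vector $\xi$. The kinetic energy is $-\nabla_\xi^2/m$,
and the angular average of each $\log r_{ij}$ is $\log|\xi|-\frac12$. The
trial function (\ref{trial}) with $n=4$ and $\nu=7/5$ has energy
$1.38630$, so $e'\le1.38630-\frac12-\frac12\log\frac32$. Hence
$0.670<e'<0.684$, and
\begin{equation}
c_4=\frac32,\qquad
c_5=3\left(e'+\gamma-\frac12\right)+\frac32\log\frac{2\pi}{N_c}.
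\end{equation}
For $N_c=3$, this gives $3.35<c_5<3.40$.

In summary, the screening mass for two electric gluons in the Polyakov
loop correlator has an expansion in powers of $g^{1/2}$, with coefficients
that depend on $\log g$. We have obtained the term of order $g^{5/2}T$ and
all the logarithms at order $g^3T$, and we have checked the cancellation
of the divergences by a separate calculation for a single heavy gluon.
Because the bound state is a small color singlet, it does not feel the
nonperturbative magnetic sector until order $g^3T/\log(1/g)$. The
screening mass for three electric gluons is perturbative at order $g^2T$
for the same reason, and its constant has been determined to within one
percent for $N_c=3$.

\begin{thebibliography}{99}

\bibitem{eqcd} E. Braaten and A. Nieto, Phys. Rev. D {\bf 53}, 3421 (1996);
K. Kajantie, M. Laine, K. Rummukainen and M. Shaposhnikov,
Nucl. Phys. B {\bf 503}, 357 (1997).

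\bibitem{bn2} E. Braaten and A. Nieto, Phys. Rev. Lett. {\bf 74}, 3530 (1995).

\bibitem{nad} S. Nadkarni, Phys. Rev. D {\bf 33}, 3738 (1986).

\bibitem{bn} E. Braaten and A. Nieto, Phys. Rev. Lett. {\bf 73}, 2402 (1994)
[hep-ph/9408273].

\bibitem{reb} A. K. Rebhan, Phys. Rev. D {\bf 48}, R3967 (1993).

\bibitem{ay} P. Arnold and L. G. Yaffe, Phys. Rev. D {\bf 52}, 7208 (1995);
M. Laine and O. Philipsen, Phys. Lett. B {\bf 459}, 259 (1999).

\bibitem{hsz} T. H. Hansson, M. Sporre and I. Zahed,
Nucl. Phys. B {\bf 427}, 545 (1994) [hep-ph/9401281].

\bibitem{lv} M. Laine and M. Veps\"al\"ainen, JHEP {\bf 09}, 023 (2009)
[arXiv:0906.4450].

\bibitem{gms} I. Ghi\c{s}oiu, J. M\"oller and Y. Schr\"oder, arXiv:1509.08727;
F. Bernardo, M. Chala, L. Gil and P. Schicho, arXiv:2602.06962;
Y. Schr\"oder and M. V\'aez, arXiv:2608.29844.

\bibitem{pnrqcd} A. Pineda and J. Soto, Nucl. Phys. B Proc. Suppl. {\bf 64},
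428 (1998); N. Brambilla, A. Pineda, J. Soto and A. Vairo,
Nucl. Phys. B {\bf 566}, 275 (2000).

\bibitem{ps} A. Pineda and M. Stahlhofen, Phys. Rev. D {\bf 81}, 074026 (2010)
[arXiv:1002.1965]. Equation numbers refer to the arXiv version.

\bibitem{sch} Y. Schr\"oder, {\it The static potential in QCD},
DESY-THESIS-1999-021.

\bibitem{ej} M. Eidem\"uller and M. Jamin, Phys. Lett. B {\bf 416}, 415 (1998);
N. Brambilla, X. Garcia i Tormo, J. Soto and A. Vairo,
Phys. Lett. B {\bf 647}, 185 (2007).

\bibitem{bss} M. Beneke, A. Signer and V. A. Smirnov,
Phys. Lett. B {\bf 454}, 137 (1999);
M. Beneke, Y. Kiyo and K. Schuller, arXiv:1312.4791.

\bibitem{gm} P. Giovannangeli, Phys. Lett. B {\bf 585}, 144 (2004);
M. Laine and Y. Schr\"oder, JHEP {\bf 03}, 067 (2005).

\bibitem{bpsv} N. Brambilla, A. Pineda, J. Soto and A. Vairo,
Phys. Rev. D {\bf 63}, 014023 (2001) [hep-ph/0002250].

\bibitem{hlp} A. Hart, M. Laine and O. Philipsen,
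Nucl. Phys. B {\bf 586}, 443 (2000).

\bibitem{gl} L. Giusti, M. Laine, D. Laudicina, M. Pepe and P. Rescigno,
arXiv:2405.03975.

\bibitem{hp} R. L. Hall and H. R. Post, Proc. Phys. Soc. {\bf 90}, 381 (1967).

\end{thebibliography}
\end{document}
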